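\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sG}{\mathscr G}
\newcommand{\tG}{\widetilde{\mathscr G}}
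\newcommand{\oQ}{\mathring{\mathscr Q}}
\newcommand{\bQ}{\overline{\mathscr Q}}
\newcommand{\V}{\mathsf V}
\newcommand{\la}{\lambda}
\newcommand{\ev}{\mathtt{ev}}
\newcommand{\lo}{\mathrm{loc}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title{Loop spaces and quantum $K$-groups beyond flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato proved that the equivariant quantum $K$-group of a flag manifold is isomorphic to the $K$-group of its formal loop space, and asked whether an embedding of this kind exists for every Fano manifold. We extend his isomorphism to non-homogeneous varieties, and we show that the answer in general is negative. For a Fano manifold of Picard rank one whose Cox ring is a complete intersection, the isomorphism exists if the second Chern character is non-negative, and not even an embedding exists otherwise. We also give an exact criterion in higher Picard rank when all effective divisors are nef, and we settle the equivariant toric case.
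\end{abstract}

\section*{Introduction}

Let $X$ be a complex Fano manifold with an action of a torus $H$, which may be trivial. Let $qK_H(X)_\lo$ be its small equivariant quantum $K$-group \cite{Giv00,Lee04} with the Novikov variables inverted, and let $\cL X$ be its formal loop space in the sense of Arkhipov-Kapranov \cite{AK06}. Curve classes of $X$ act on $\cL X$ by translations, and line bundles on $X$ induce line bundles on $\cL X$.

Givental \cite{Giv94} proposed to view quantum cohomology as a cohomology theory of the loop space. This was realized for toric Fano manifolds in \cite{AK06}, and for toric complete intersections, in a related model, by Iritani \cite{Iri06}. In $K$-theory, the expected statement is a theorem for $X=G/B$, where $\cL X$ is the semi-infinite flag manifold. Building on \cite{GL03,BF14,KNS20}, Kato \cite{Kat18} constructed an isomorphism
\begin{equation}
\Psi : qK_H(X)_\lo \longrightarrow K_H(\cL X)\label{Psi}
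\end{equation}
with the following two properties:
\begin{itemize}
\item it is linear over $K_H(\mathrm{pt})$ and over the Novikov ring, which acts on the RHS by translations;
\item it turns the quantum product by each primitive anti-nef line bundle into the tensor product by the corresponding line bundle on $\cL X$.
\end{itemize}
We call an injective map (\ref{Psi}) with these properties a \emph{loop embedding}. Kato's isomorphism is the main step in his proof of the $K$-theoretic Peterson isomorphism. Later work has treated partial flag manifolds \cite{Kat19,CL22} and positivity \cite{BCMP26}. In the Open Question of \cite[Introduction]{Kat18}, Kato asks for an inclusion (\ref{Psi}) that intertwines the two products for every Fano manifold. We are not aware of an answer in the literature for any non-homogeneous $X$.

When the Cox ring of $X$ is a complete intersection, we define $K_H(\cL X)$ from coherent sheaves on jet schemes (\S\ref{sec:loop}). In Picard rank one, the answer is then as follows.

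\begin{fthm}[$\doteq$ Corollary \ref{rank1}]\label{fA}
Let $X$ be a Fano manifold of Picard rank one whose Cox ring is a complete intersection, with generators of degrees $w_1,\ldots,w_N$ and relations of degrees $d_1,\ldots,d_c$. A loop embedding exists if and only if
$$d_1^2+\cdots+d_c^2\le w_1^2+\cdots+w_N^2,$$
that is, if and only if $\mathrm{ch}_2(T_X)\ge 0$. In this case it can be taken to be an isomorphism which sends $[\cO_X]$ to the structure sheaf of the arc space. This isomorphism lifts to the groups with loop rotation, where it intertwines shift operators and line bundle twists.
\end{fthm}

For a smooth Fano complete intersection of dimension at least three in $\P^{N-1}$, the condition is $\sum_j d_j^2\le N$. Thus Kato's isomorphism holds for cubic hypersurfaces of dimension at least seven, and fails in dimensions three to six. Positivity of $\mathrm{ch}_2$ is the higher Fano condition of de Jong-Starr \cite{dJS07}.

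Theorem \ref{fA} is a special case of the following.

\begin{fthm}[$\doteq$ Theorem \ref{main}]\label{fB}
Let $X$ be a Fano manifold on which every effective divisor is nef. Assume that its Cox ring is a complete intersection, with generators of degrees $D_i$ and relations of degrees $E_j$. A loop embedding exists if and only if
$$\sum_j\binom{\langle\beta,E_j\rangle+1}{2}+\langle\beta,\la\rangle<\sum_i\binom{\langle\beta,D_i\rangle+1}{2}$$
for every lattice point $\beta\neq0$ of the Mori cone and every primitive nef class $\la$. In this case it can be chosen as in Theorem \ref{fA}.
\end{fthm}

The cohomological theorem of \cite{AK06} holds for all toric Fano manifolds. Its analogue in equivariant $K$-theory holds only for the homogeneous ones.

\begin{fthm}[$\doteq$ Theorem \ref{toric}]\label{fC}
Let $X$ be a smooth projective toric variety with dense torus $H$. A loop embedding exists if and only if $X$ is a product of projective spaces.
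\end{fthm}

Kato's question leaves some freedom in the definition of $K_H(\cL X)$. No choice of definition makes the answer positive.

\begin{fthm}[$\doteq$ Proposition \ref{surface}]\label{fD}
Let $X$ be a smooth cubic surface. No injective map from $qK(X)$ to a set with an action of $\Pic X$ turns the quantum product by every primitive anti-nef line bundle into the action of that line bundle.
\end{fthm}

The proofs of Theorems \ref{fA}--\ref{fC} have three steps. We first identify the $K$-group of $\cL X$, including the classes that do not come from line bundles, with the $q$-difference module defined by quasi-maps (Theorem \ref{structure}). We then use the wall-crossing formula of Zhang-Zhou \cite{ZZ20} to compute the first term in which the tensor product differs from the quantum product (Proposition \ref{obstruction}). Finally we show that this term changes a trace, so that no change of basis removes it. For Theorem \ref{fB}, the reason is that the space of quasi-maps based at a very general point of $X$ is a complete intersection. Up to a non-zero factor, the change of trace is a sum of dimensions of graded pieces of its coordinate ring.

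Several ingredients are due to others. Givental-Tonita \cite{GT14} computed the $K$-theoretic $J$-function of a complete intersection in $\P^{N-1}$ under the hypothesis $\sum_jd_j^2\le N$. This is the earlier result closest to the positive half of Theorem \ref{fA}. A heuristic derivation of the toric $I$-function from loop spaces is given in \cite{Giv15}, and toric arc schemes are used for $q$-enumeration in \cite{AS23}. It is known that the $K$-theoretic mirror map can be non-trivial \cite{Giv15,GW19,ZZ20}. Proposition \ref{V} 4) extends to coherent sheaves on jet schemes the graph space argument of \cite{CK14} and the capped vertex of \cite{Oko17}. Our contributions are the computation of the Grothendieck group of $\cL X$, the resulting isomorphisms, and the necessity statements.

In section one, we fix notation and recall the results that we quote. In section two, we define and compute the $K$-group of $\cL X$. In section three, we compare it with the quantum $K$-group. There we also treat the cubic surface and the cubic threefold by direct calculations, without wall-crossing. In section four, we prove Theorems \ref{fA}--\ref{fC}.

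The scope of these results is limited in two ways. The Cox rings of most flag manifolds are not complete intersections, so our theorems add to Kato's theorem and do not reprove it. Also, for a non-toric $X$ with an effective divisor that is not nef, we obtain an exact criterion only for the version with loop rotation (Theorem \ref{qiso}).

\section{Preliminaries}

We work over $\C$, and all $K$-groups have complex coefficients. Pullbacks and pushforwards are derived, and moduli stacks of maps carry their natural derived structures. The class of the structure sheaf of a quasi-smooth derived stack is its virtual structure sheaf $\cO^\vir$ (see \cite{Lee04,Kha22}). We set $(q)_n:=\prod_{m=1}^n(1-q^m)$ and $[l]:=1+q+\cdots+q^{l-1}$.

\subsection{Cox rings and curve classes}\label{subsec:cox}

Except in Proposition \ref{surface}, $X$ is a smooth projective variety of positive dimension such that $P:=\Pic X$ is free of finite rank and the Cox ring
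$$\bigoplus_{\la\in P}H^0(X,\cO_X(\la))=\C[x_1,\ldots,x_N]/(f_1,\ldots,f_c)$$
is a complete intersection. We take a minimal homogeneous presentation, and write $D_i,E_j\in P$ for the degrees of $x_i,f_j$. Let $Y$ be the spectrum of this ring and let $\bS:=\Spec\C[P]$. Fix a very ample class $\theta$. The open set $Y^\circ\subset Y$ on which some polynomial of degree $\theta$ is non-zero is an $\bS$-torsor over $X$.

We lift the action of the torus $H$ to $Y$, and choose the $x_i$ and $f_j$ to be eigenvectors. Their weights define equivariant line bundles $U_i\cong\cO_X(-D_i)$ and $W_j\cong\cO_X(-E_j)$. Let $R(H)$ be the representation ring of $H$, and let $\F$ be its fraction field.

A nef class $\la\neq0$ is \emph{primitive} if it is not a sum of two non-zero nef classes. There are finitely many of these, and they generate $P$. We set $\Lambda:=\mathrm{Hom}(P,\Z)$ and
$$\Lambda_+:=\{\beta\mid\langle\beta,D_i\rangle\ge0\text{ for all }i\}\ \subset\ \Lambda_e:=\{\beta\mid\langle\beta,\la\rangle\ge0\text{ for all nef }\la\}.$$
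The monoid $\Lambda_+$ generates $\Lambda$. The degree of $\beta$ is $|\beta|:=\langle\beta,\theta\rangle$. It is positive on $\Lambda_e\setminus\{0\}$, and $\Lambda_e$ has finitely many elements of each degree. When $\beta$ is fixed, we write
$$b_i:=\langle\beta,D_i\rangle,\qquad e_j:=\langle\beta,E_j\rangle.$$
For a vector space $M$, let $M\{Q\}$ be the space of series $\sum_{\beta\in\Lambda}m_\beta Q^\beta$ that have finitely many terms of degree at most $k$ for each $k$.

\subsection{Equivariant quantum $K$-group of $X$}\label{subsec:qK}

Let $K^\alg_H(X)$ be the Grothendieck group of equivariant coherent sheaves, and let $K_H(X)$ be its image in equivariant topological $K$-theory. The latter theory is free of finite rank over $R(H)$. Hence $K_H(X)$ is finitely generated and torsion-free. We set $qK_H(X)_\lo:=K_H(X)\{Q\}$.

A rational function of $q$, with values in $\F\otimes_{R(H)}K_H(X)$ or in its endomorphism ring, is called \emph{small} if it is regular at $q=0$ and vanishes at $q=\infty$. Products of small functions are small. Every rational function $g$ is uniquely the sum of a Laurent polynomial $[g]_+$ and a small function. We set
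\begin{equation}
\res g:=[(1-q)g]_+\big|_{q=1}=c_0(g)-c_\infty(g),\label{res}
\end{equation}
where $c_0(g)$ and $c_\infty(g)$ are the coefficients of $q^{-1}$ in the expansions of $g$ at $0$ and at $\infty$. To see the second equality, note that $[\,\cdot\,]_+$ is the sum of the negative part of the expansion at $0$ and the non-negative part of the expansion at $\infty$. For $(1-q)g$, both sums telescope at $q=1$.

Let $\cM_\beta$ be the moduli stack of two-pointed genus zero stable maps to $X$ of class $\beta\neq0$, and let $\bL$ be the cotangent line at the first marking. Define
\begin{align*}
G(\xi)&:=\xi+\sum_{\beta\ne0}Q^\beta(\ev_2)_*\bigl(\ev_1^*\xi\cdot\cO^\vir_{\cM_\beta}\bigr),\\
S(\xi)&:=\xi+\sum_{\beta\ne0}Q^\beta(\ev_2)_*\Bigl(\frac{\ev_1^*\xi}{1-q^{-1}\bL}\cdot\cO^\vir_{\cM_\beta}\Bigr),\qquad T:=S^{-1}G.
\end{align*}
These operators act on $K^\alg_H(X)(\!(q)\!)\{Q\}$ through the expansion
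\begin{equation}
(1-q^{-1}\bL)^{-1}=-\sum_{m\ge1}q^m\bL^{-m}.\label{expand}
\end{equation}
On $K_H(X)$ their coefficients are rational in $q$, and we have $S|_{q=0}=1$ and $S|_{q=\infty}=G$. Therefore
\begin{equation}
\text{the coefficients of $T-1$ and of $T^{-1}-1$ are small.}\label{Tsmall}
\end{equation}
By \cite[Proposition 2.3]{IMT15}, $T$ is the fundamental solution used in \cite{IMT15,Kat18}. The quantum product is defined from three-pointed stable maps by
$$G(\xi\star\eta)=\sum_\beta Q^\beta(\ev_3)_*(\ev_1^*\xi\cdot\ev_2^*\eta\cdot\cO^\vir).$$
For $\la\in P$, we define $\tau_\la(\xi Q^\beta):=q^{\langle\beta,\la\rangle}\cO_X(-\la)\,\xi\,Q^\beta$. The shift operator is $A_\la:=T^{-1}\tau_\la T$.

\begin{thm}[Givental-Tonita \cite{GT14}; \cite{IMT15}, \S2.4--2.5 and Corollary 2.9]\label{IMT}
The operator $A_\la$ preserves $K_H(X)[q^{\pm1}]\{Q\}$. Its specialization $a_\la$ at $q=1$ is the quantum product by $a_\la(1)$. The coefficients of $(1-q)(T(1)-1)$ are small.
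\end{thm}

Let $\cM'_\beta$ be the moduli stack of two-pointed genus zero $(0+)$-stable quasi-maps to $X\subset[Y/\bS]$ (see \cite{CKM14}). Using it in place of $\cM_\beta$, we obtain operators $G',S',T'$, and $A'_\la$. The property (\ref{Tsmall}) holds for $T'$ for the same reason.

\subsection{Quasi-map spaces and the $I$-function}\label{subsec:QM}

We let $\Gm$ act on $\P^1$ so that the coordinate $z$ has weight $q$. Let $\oQ(\beta)$ be the space of maps $\P^1\to[Y/\bS]$ of class $\beta$ that send $\infty$ into $X$. It is an open part of the quotient by $\bS$ of the derived zero fiber of
\begin{equation}
f:\bigoplus_iR\Gamma(\P^1,\cO(b_i))\longrightarrow\bigoplus_jR\Gamma(\P^1,\cO(e_j)).\label{zerofiber}
\end{equation}
A point is represented by polynomials $y_i(z)$ of degree at most $b_i$ such that $f(y)=0$ and the coefficients of $z^{b_i}$ form a point of $Y^\circ$. This point defines $\ev:\oQ(\beta)\to X$. We have $\oQ(0)=X$, and $\oQ(\beta)$ is empty unless $\beta\in\Lambda_e$.

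The map $\ev$ is affine, and the remaining coefficients of the $y_i$ are fiber coordinates of positive $\Gm$-weight. Hence a $(\Gm\times H)$-equivariant bounded coherent complex $\cF$ on $\oQ(\beta)$ has a graded character $\gch\ev_*\cF\in K^\alg_H(X)(\!(q)\!)$. Its image in $K_H(X)(\!(q)\!)$ is a rational function. The small $I$-function is
$$I:=\sum_\beta Q^\beta I_\beta,\qquad I_\beta:=\gch\ev_*\cO_{\oQ(\beta)}.$$
If all $e_j$ are non-negative, then the Koszul complex of (\ref{zerofiber}) gives
\begin{equation}
I_\beta=\frac{\prod_j\prod_{m=1}^{e_j}(1-q^mW_j)\ \prod_{b_i<0}\prod_{m=0}^{-b_i-1}(1-q^{-m}U_i)}{\prod_{b_i>0}\prod_{m=1}^{b_i}(1-q^mU_i)}.\label{Iformula}
\end{equation}
For $\beta\neq0$, we set $\mu_\beta(q):=[(1-q)I_\beta]_+$. Thus $\mu_\beta(1)=\res I_\beta$.

\begin{thm}[Zhang-Zhou \cite{ZZ20}]\label{ZZ}
Let $k\ge1$, and assume that $\mu_\beta=0$ whenever $0<|\beta|<k$. Let $M$ be the classical multiplication by $\sum_{|\beta|=k}Q^\beta\res I_\beta$. Modulo terms of degree greater than $k$, we have
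$$G'\equiv G+M,\qquad S'\equiv S+\frac{M}{1-q^{-1}}.$$
\end{thm}

\begin{proof}
We apply \cite[Theorem 1.1]{ZZ20} with $g=0$ and $n=2$. It expresses the change of the two-pointed descendant invariants of class $\beta$ across the wall $\epsilon=1/d$ as a sum of invariants with at least one extra marking. Each extra marking carries an insertion $\mu_\gamma$ with $|\gamma|=d$, evaluated at its cotangent line, and lowers the curve class by $\gamma$. For $|\beta|\le k$, only the term with $d=k$ and $\gamma=\beta$ remains. Its moduli space is that of three-pointed constant maps. This is $X$, and its cotangent lines are trivial.
\end{proof}

We use Theorems \ref{IMT} and \ref{ZZ} in their $H$-equivariant forms, as in \cite{Kat18,ACT22} for the former and \cite[\S1.2]{ZZ20}, \cite[\S5.2]{SZ24} for the latter. See also \cite{TY16} for the toric case.

\section{Equivariant $K$-group of the loop space}\label{sec:loop}

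We keep the assumptions of \S\ref{subsec:cox}. The aim of this section is Theorem \ref{structure}.

\subsection{Arcs and translations}

The \emph{order} $\ord y$ of an arc $y$ in $\A^N$ is the minimal vanishing order of the series $g(y(z))$, where $g$ runs over the monomials of degree $\theta$. The condition $\ord\ge k$ is closed, and it depends only on $y$ modulo $z^k$. Following \cite[\S3 and \S6]{AK06}, let $\cL^0X$ be the quotient by $\bS$ of the scheme of arcs of finite order in $Y$. Each $\gamma\in\Lambda_+$ defines a closed embedding $y\mapsto z^\gamma y$ of $\cL^0X$ into itself. The ind-scheme $\cL X$ is obtained by inverting these embeddings.

Write $f_j(\sum_m x_{\bullet,m}z^m)=\sum_mf_{j,m}z^m$, and consider the Koszul algebra
$$\cA:=\C[x_{i,m}]_{m\ge0}\otimes\textstyle\bigwedge[\zeta_{j,m}]_{m\ge0},\qquad d\zeta_{j,m}=f_{j,m}.$$
It carries an action of $\bS\times\Gm\times H$, in which the generators with index $m$ have $\Gm$-weight $q^{-m}$. The ring $H^0(\cA)$ is the coordinate ring of the arc scheme of $Y$.

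\begin{rem}
If $X$ is Fano, then $Y$ is log terminal \cite{GOST15}. By \cite{Mus01}, its jet schemes are then reduced and irreducible complete intersections. Thus $\cA$ is a resolution of the coordinate ring of the reduced arc scheme.
\end{rem}

A \emph{level} is a dg subalgebra of $\cA$ generated by finitely many of the $x_{i,m}$ and $\zeta_{j,m}$. The levels $\cA_n$, generated by the variables with $m<n$, are cofinal. For a level $\mathcal B$, let $\sG(\mathcal B)$ be the Grothendieck group of equivariant dg modules with finitely generated total cohomology. It equals the Grothendieck group of finitely generated equivariant $H^0(\mathcal B)$-modules. A larger level is a finite Koszul algebra over a polynomial ring over $\mathcal B$, so base change to it is defined on $\sG(\mathcal B)$. We set
$$\sG:=\varinjlim_{\mathcal B}\sG(\mathcal B).$$
It contains the class $[\cO]$ of the structure sheaf. The twist by $\la\in P$ defines an operator $\Xi(\la)$ on it, which is the tensor product by the line bundle $\cO(\la)$ on $\cL^0X$.

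For $\gamma\in\Lambda_+$, the map $y\mapsto z^\gamma y$ corresponds to the surjection of dg algebras
$$\sigma_\gamma:\cA\to\cA,\qquad x_{i,m}\mapsto x_{i,m-\langle\gamma,D_i\rangle},\quad\zeta_{j,m}\mapsto\zeta_{j,m-\langle\gamma,E_j\rangle},$$
where variables with negative indices are zero. It induces a $(\Gm\times H)$-equivariant map of the quotients by $\bS$. It kills finitely many generators. If $\cA_n$ contains all of them, then $\sigma_\gamma(\cA_{n'})=\cA_{n'}\otimes_{\cA_n}\sigma_\gamma(\cA_n)$ for $n'\ge n$. Hence the pushforwards $\sG(\sigma_\gamma\cA_n)\to\sG(\cA_n)$ define an operator $t_\gamma$ on $\sG$. We have
$$t_\gamma t_{\gamma'}=t_{\gamma+\gamma'},\qquad\Xi(-\la)\,t_\gamma=q^{\langle\gamma,\la\rangle}\,t_\gamma\,\Xi(-\la).$$

Let $\sG^k\subset\sG$ be the span of the modules supported on $\{\ord\ge k\}$. By the localization sequence, $\sG/\sG^k$ is the analogue of $\sG$ for the quasi-compact open set $\{\ord<k\}$ of $\cL^0X$. We have $t_\gamma\sG^k\subset\sG^{k+|\gamma|}$. We define
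$$\tG:=\C[\Lambda]\otimes_{\C[\Lambda_+]}\sG,\qquad\tG^k:=\bigcup_{\gamma\in\Lambda_+}t_\gamma^{-1}\sG^{k+|\gamma|},\qquad K^\alg_{\Gm\times H}(\cL X):=\varprojlim_k\tG/\tG^k.$$
The last group is a module over $R(H)[q^{\pm1}]\{Q\}$, with $Q^\beta$ acting as $t_\beta$. The operators $\Xi(\la)$ extend to it.

\begin{lem}\label{devissage}
Restriction to constant arcs gives $\sG/\sG^1\cong K^\alg_H(X)[q^{\pm1}]$. For each $k\in\Z$, we have
$$\tG^k=\tG^{k+1}+\sum_{|\beta|=k}t_\beta\sG.$$
\end{lem}

\begin{proof}
Since $f$ is a submersion along $Y^\circ$, the open set $\{\ord=0\}$ of $\Spec\cA_n$ is a jet scheme of $Y^\circ$. It is an iterated affine bundle over $Y^\circ$, so the first assertion follows from homotopy invariance.

For the second assertion, after a translation it suffices to show that $\sG^k$ is contained in the RHS for $k\ge0$. Let $y$ be an arc of order $k$ in $Y$, defined over any field. Its generic point lies in $Y^\circ$. Since $X$ is proper, we can write $y=z^\beta y'$, where $\beta\in\Lambda$ and $y'$ is an arc in $Y^\circ$. For a very ample $\la$, the minimal vanishing order on $y$ of the polynomials of degree $\la$ is $\langle\beta,\la\rangle$. Hence $\beta$ belongs to the finite set $B:=\{\beta\in\Lambda_e\mid|\beta|=k\}$.

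Let $C_\beta$ be the closed set defined by $x_{i,m}=0$ for $m<b_i$. We have shown that the constructible subset
$$\{\ord=k\}\setminus\bigcup_{\beta\in B}C_\beta\subset\Spec\C[x_{i,m}]$$
does not meet the common zero set of all $f_{j,m}$. As it is quasi-compact, it does not meet the common zero set of some finite number of them. Therefore, at a sufficiently high level, a module supported on $\{\ord\ge k\}$ is supported on the union of $\{\ord>k\}$ and the $C_\beta$. Its class is then a sum of classes supported on the individual closed sets.

Let $\cF$ be supported on $C_\beta$. Choose $\gamma\in\Lambda_+$ with $\beta+\gamma\in\Lambda_+$. Then $t_\gamma\cF$ is supported on $C_{\beta+\gamma}$, which cuts out the image of the closed embedding $z^{\beta+\gamma}$. By d\'evissage we have $t_\gamma\cF\in t_{\beta+\gamma}\sG$. Thus $\cF\in t_\beta\sG$ in $\tG$.
\end{proof}

\subsection{Local characters}

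Let $\bQ(\beta)$ be the stack of stable quasi-maps of class $\beta$ whose domain is the parametrized $\P^1$ with a possibly empty chain of rational curves attached at $\infty$. The far end of the chain carries a marking, each component of the chain has positive degree, and the nodes and the marking map to $X$. This stack is the fiber over $\infty$ of the one-pointed quasi-map graph space. Hence it is a proper Deligne-Mumford stack \cite[\S7.2]{CKM14}. It contains $\oQ(\beta)$ as an open substack, and the evaluation at the marking extends $\ev$.

Let $\mathcal Y_n$ be the derived stack of maps from $\Spec\C[z]/z^n$ to $[Y/\bS]$. It is the quotient of $\Spec\cA_n$ by $\bS(\C[z]/z^n)$, which is the product of $\bS$ and a unipotent group. The unipotent factor does not affect equivariant $K$-groups \cite[\S5.2]{CG97}. Thus $\sG(\cA_n)$ is the Grothendieck group of $(\Gm\times H)$-equivariant bounded coherent complexes on $\mathcal Y_n$.

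\begin{lem}\label{qsmooth}
The map $\rho:\bQ(\beta)\to\mathcal Y_n$, given by restriction to $z^n=0$, is quasi-smooth. In particular, $\rho^*$ preserves bounded coherent complexes.
\end{lem}

\begin{proof}
Relative to the smooth stack of domain curves, the tangent complex of $\rho$ at a quasi-map $u:C\to[Y/\bS]$ is $R\Gamma(C,u^*\mathbb T(-n\cdot0))$, where $\mathbb T$ is the tangent complex of $[Y/\bS]$. Since $Y$ is a complete intersection, $\mathbb T$ has amplitude $[-1,1]$. The sheaf $\mathcal H^1(u^*\mathbb T)$ is supported on the finitely many base points of $u$. Hence the cohomology vanishes in degrees at least two.
\end{proof}

The maps $\rho$ for different $n$ are compatible. We can therefore define
$$\V:\sG\longrightarrow K^\alg_H(X)(\!(q)\!)\{Q\},\qquad\V(\cF):=\sum_\beta Q^\beta\gch\ev_*\bigl(\rho^*\cF|_{\oQ(\beta)}\bigr).$$
We call the coefficients $\V_\beta(\cF)$ the \emph{local characters} of $\cF$.

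\begin{prop}\label{V}
The map $\V$ has the following properties:
\begin{enumerate}
\item $\V([\cO])=I$ and $\V\circ\Xi(-\la)=\tau_\la\circ\V$ for $\la\in P$;
\item $\V\circ t_\gamma=Q^\gamma\V$ for $\gamma\in\Lambda_+$;
\item $\V_0$ is the restriction to constant arcs, and $\V_\beta(\sG^k)=0$ if $|\beta|<k$;
\item the coefficients of $S'\V(\cF)$ are Laurent polynomials in $q$ for every $\cF\in\sG$.
\end{enumerate}
\end{prop}

\begin{proof}
1) The first equality is the definition of $I$. The line bundle $\rho^*\cO(D_i)$ on $\oQ(\beta)$ has the section $x_{i,b_i}$ of weight $q^{-b_i}$, which induces the section $x_i$ of $\ev^*\cO_X(D_i)$. More generally, the trivializations of the $\bS$-torsor at $0$ and at $\infty$ differ by $z^\beta$. Hence $\rho^*\cO(-\la)=q^{\langle\beta,\la\rangle}\ev^*\cO_X(-\la)$, which gives the second equality.

2) For integers $b$ and $0\le g\le n$, the square
$$\begin{array}{ccc}
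R\Gamma(\P^1,\cO(b-g))&\xrightarrow{\ z^g\ }&R\Gamma(\P^1,\cO(b))\\
\downarrow&&\downarrow\\
\C[z]/z^{n-g}&\xrightarrow{\ z^g\ }&\C[z]/z^n
\end{array}$$
is homotopy Cartesian, since both rows have cone $\C[z]/z^g$. We apply this to each summand of (\ref{zerofiber}) and take zero fibers of $f$. It follows that $z^\gamma:\oQ(\beta-\gamma)\to\oQ(\beta)$ is the derived base change of $[\Spec\sigma_\gamma\cA_n/\bS]\to[\Spec\cA_n/\bS]$ for large $n$. This map commutes with $\ev$. Thus base change gives $\V_\beta(t_\gamma\cF)=\V_{\beta-\gamma}(\cF)$.

3) We have $\oQ(0)=X$. A point of $\oQ(\beta)$ has order at most $|\beta|$ at $z=0$, because some monomial of degree $\theta$ restricts to a non-zero polynomial of degree $|\beta|$.

4) Let $\mathcal U_d\subset\bQ(\beta)$ be the open substack on which the chain has degree at most $d$. Then $\mathcal U_0=\oQ(\beta)$ and $\mathcal U_{|\beta|}=\bQ(\beta)$. For $d>0$, the complement of $\mathcal U_{d-1}$ in $\mathcal U_d$ is the preimage of a smooth divisor in the stack of degree-weighted domain curves. This divisor is the locus where a node separates a chain of degree $d$ from the parametrized component. Its derived preimage is
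$$\mathcal D_d=\bigsqcup_{|\gamma|=d}\oQ(\beta-\gamma)\times_X\cM'_\gamma,$$
with normal bundle $T_\infty\P^1\otimes\bL^{-1}=q\bL^{-1}$.

Let $\jmath:\mathcal U_{d-1}\to\mathcal U_d$ be the inclusion. The cone of $\rho^*\cF\to\jmath_*\jmath^*\rho^*\cF$ is filtered by the order of poles, with graded pieces $\rho^*\cF|_{\mathcal D_d}\otimes q^m\bL^{-m}$ for $m\ge1$. On $\mathcal D_d$, the map $\rho$ factors through the first projection. By base change, we obtain
\begin{multline*}
\gch\ev_*(\rho^*\cF|_{\mathcal U_d})=\gch\ev_*(\rho^*\cF|_{\mathcal U_{d-1}})\\
-\sum_{|\gamma|=d}\sum_{m\ge1}q^m(\ev_2)_*\bigl(\bL^{-m}\cdot\ev_1^*\V_{\beta-\gamma}(\cF)\cdot\cO^\vir_{\cM'_\gamma}\bigr).
\end{multline*}
Here each power of $q$ receives finitely many contributions. We sum over $d$ and use (\ref{expand}). This shows that the coefficient of $Q^\beta$ in $S'\V(\cF)$ is the pushforward of $\rho^*\cF$ from $\bQ(\beta)$ to $X$. It is a Laurent polynomial by Lemma \ref{qsmooth} and the properness of $\bQ(\beta)$.
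\end{proof}

\subsection{Structure of the $K$-group}

\begin{thm}\label{structure}
The map $\kappa:=(T')^{-1}\circ\V$ induces an isomorphism
$$\kappa:K^\alg_{\Gm\times H}(\cL X)\stackrel{\cong}{\longrightarrow}K^\alg_H(X)[q^{\pm1}]\{Q\}$$
of $R(H)[q^{\pm1}]\{Q\}$-modules. It satisfies $\kappa\circ\Xi(-\la)=A'_\la\circ\kappa$ for every $\la\in P$.
\end{thm}

\begin{proof}
We have $\kappa=(G')^{-1}S'\V$, and $G'$ does not involve $q$. By Proposition \ref{V} 4), $\kappa$ takes values in the stated module. By parts 2) and 3), it extends to $\tG$ and sends $\tG^k$ to series of degree at least $k$. Consider the maps
$$\bigoplus_{|\beta|=k}t_\beta(\sG/\sG^1)\longrightarrow\tG^k/\tG^{k+1}\stackrel{\kappa}{\longrightarrow}\bigoplus_{|\beta|=k}Q^\beta K^\alg_H(X)[q^{\pm1}].$$
The first map is surjective by Lemma \ref{devissage}. The composition is bijective by the same lemma and Proposition \ref{V} 3). Hence $\kappa$ is bijective on graded pieces, and therefore on completions. The last assertion is Proposition \ref{V} 1).
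\end{proof}

\begin{defn}\label{defK}
Let $K_{\Gm\times H}(\cL X)$ be the quotient of $K^\alg_{\Gm\times H}(\cL X)$ by the classes whose local characters are topologically trivial. Let $K_H(\cL X)$ be its specialization at $q=1$.

A \emph{loop embedding} is an injective $R(H)\{Q\}$-linear map $\Psi:qK_H(X)_\lo\to K_H(\cL X)$ such that $\Psi(\cO_X(-\la)\star\xi)=\Xi(-\la)\Psi(\xi)$ for every primitive nef $\la$. A \emph{shift embedding} is defined in the same way, with $a_\la(\xi)$ in place of $\cO_X(-\la)\star\xi$.
\end{defn}

The quotient in Definition \ref{defK} matches the passage from $K^\alg_H(X)$ to $K_H(X)$, and it changes nothing if these two groups agree. Since $T'$ and its inverse preserve topologically trivial classes, $\kappa$ induces isomorphisms
$$K_{\Gm\times H}(\cL X)\cong K_H(X)[q^{\pm1}]\{Q\},\qquad K_H(\cL X)\cong K_H(X)\{Q\}.$$
Under the second one, $\Xi(-\la)$ becomes $a'_\la:=A'_\la|_{q=1}$.

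For flag manifolds, Kato's map is both a loop embedding and a shift embedding. We treat both notions, since either could be taken as the generalization of his theorem.

\section{Relation with the quantum $K$-group}

From now on, all classes on $X$ are regarded in $K_H(X)$. We call $\beta\ne0$ \emph{good} if $q^{\langle\beta,\la\rangle}I_\beta$ is small for $\la=0$ and for every primitive nef $\la$. If $I_\beta\neq0$, then $\beta\in\Lambda_e$, so $\langle\beta,\la\rangle\ge1$ for some primitive nef $\la$. Hence every good class has $\mu_\beta=0$.

\subsection{The first obstruction}

\begin{prop}\label{obstruction}
Let $k\ge1$. The following congruences of operators hold modulo terms of degree greater than $k$, where the sums act by classical multiplication.
\begin{enumerate}
\item If $\mu_\beta=0$ whenever $0<|\beta|<k$, then for every $\la\in P$ we have
$$a'_\la\equiv a_\la-\sum_{|\beta|=k}Q^\beta\langle\beta,\la\rangle\res(I_\beta)\,\cO_X(-\la).$$
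\item If every $\beta$ with $0<|\beta|<k$ is good, then for every primitive nef $\la$ we have
$$a'_\la\equiv\bigl(\cO_X(-\la)\star\bigr)-\sum_{|\beta|=k}Q^\beta\res\bigl([\langle\beta,\la\rangle]\,I_\beta\bigr)\,\cO_X(-\la).$$
\end{enumerate}
\end{prop}

\begin{proof}
1) We have $1-(1-q^{-1})^{-1}=(1-q)^{-1}$. Thus Theorem \ref{ZZ} gives $T'\equiv T\,(1+M/(1-q))$. It follows that
$$A'_\la\equiv A_\la+\frac{\tau_\la M-M\tau_\la}{1-q}=A_\la+\sum_{|\beta|=k}Q^\beta\,\frac{q^{\langle\beta,\la\rangle}-1}{1-q}\res(I_\beta)\,\tau_\la.$$
Setting $q=1$ proves the assertion.

2) Let $\la$ be zero or primitive nef, and set
$$p_\la:=\cO_X(-\la)\Bigl(1+\sum_{|\beta|=k}Q^\beta\,[q^{\langle\beta,\la\rangle}I_\beta]_+\Bigr).$$
By assumption, the coefficients of $\tau_\la I-p_\la$ are small in degrees at most $k$. By (\ref{Tsmall}), the same holds for $(T')^{-1}\tau_\la I-p_\la$. On the other hand, $(T')^{-1}\tau_\la I=\kappa(\Xi(-\la)[\cO])$ has Laurent polynomial coefficients. A small Laurent polynomial is zero. Therefore
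\begin{equation}
\kappa(\Xi(-\la)[\cO])\equiv p_\la.\label{kappaO}
\end{equation}
This gives $A'_\la(p_0)\equiv p_\la$. We set $q=1$, and use $q^l-1=-(1-q)[l]$ together with (\ref{res}). We obtain
$$a'_\la(1)\equiv\cO_X(-\la)\Bigl(1-\sum_{|\beta|=k}Q^\beta\res\bigl([\langle\beta,\la\rangle]\,I_\beta\bigr)\Bigr).$$
Classical and quantum multiplication by an element of degree $k$ agree modulo higher terms. Hence part 1) and Theorem \ref{IMT} show that $a'_\la$ is congruent to the quantum product by $a'_\la(1)$. The assertion follows.
\end{proof}

The next lemma turns Proposition \ref{obstruction} into an obstruction. Traces are taken coefficientwise on $\F\otimes_{R(H)}K_H(X)$.

\begin{lem}\label{trace}
If a loop embedding exists, then each monomial in the operators $a'_\la$, with $\la$ primitive nef, has the same trace as the corresponding monomial in the operators $\cO_X(-\la)\star$. If a shift embedding exists, then the same holds with $a_\la$ in place of $\cO_X(-\la)\star$.
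\end{lem}

\begin{proof}
The composition $\kappa\circ\Psi$ is an injective endomorphism of the finitely generated module $K_H(X)\{Q\}$ over the domain $R(H)\{Q\}$. Over the fraction field it is invertible, and it conjugates one family of operators into the other.
\end{proof}

\subsection{Construction of the isomorphism}

\begin{thm}\label{qiso}
The following conditions are equivalent:
\begin{enumerate}
\item $\mu_\beta=0$ for every $\beta\neq0$;
\item there is an $R(H)[q^{\pm1}]\{Q\}$-linear isomorphism
$$\Psi_q:K_H(X)[q^{\pm1}]\{Q\}\longrightarrow K_{\Gm\times H}(\cL X)$$
such that $\Psi_q(1)=[\cO]$ and $\Psi_q\circ A_\la=\Xi(-\la)\circ\Psi_q$ for all $\la\in P$, and such that $\V\Psi_q(\xi)-\xi$ has only terms of positive degree for all $\xi\in K_H(X)$.
\end{enumerate}
If every $\beta\ne0$ is good, then these conditions hold, and $\Psi_q|_{q=1}$ is a bijective loop embedding.
\end{thm}

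\begin{proof}
Assume 1). Applying Theorem \ref{ZZ} for all $k$, we find $T'=T$. We set $\Psi_q:=\kappa^{-1}$. The coefficients of $I-1$ are small. By (\ref{Tsmall}), so are those of $\kappa([\cO])-1=T^{-1}I-1$. As they are Laurent polynomials, they vanish. The other properties follow from Theorem \ref{structure}.

Assume 2). The operator $\V\Psi_qT^{-1}=1+\sum_{|\beta|>0}Q^\beta B_\beta(q)$ commutes with $\tau_\theta$. This means that
$$q^{|\beta|}\cO_X(-\theta)\circ B_\beta=B_\beta\circ\cO_X(-\theta).$$
Comparing the orders of both sides at $q=0$, we get $B_\beta=0$. Hence $I=\V([\cO])=T(1)$, and 1) follows from the last assertion of Theorem \ref{IMT}.

If every $\beta\neq0$ is good, then all the residues in Proposition \ref{obstruction} 2) vanish. Hence $a'_\la$ is the quantum product by $\cO_X(-\la)$ for every primitive nef $\la$.
\end{proof}

\subsection{Examples: cubic surfaces and cubic threefolds}\label{subsec:cubic}

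In this subsection $H$ is trivial and $X$ is a smooth cubic hypersurface. Let $\ell$ be the class of a line. The scheme $\Sigma$ of lines of class $\ell$ is smooth of the expected dimension. Let $\Sigma\stackrel{p}{\leftarrow}\mathcal C\stackrel{\pi}{\to}X$ be the universal line, and set $\phi:=p_*\pi^*$. The space of $n$-pointed stable maps of class $\ell$ is smooth of the expected dimension, and it maps birationally onto the $n$-th fiber power of $\mathcal C$ over $\Sigma$. Hence the coefficient of $Q^\ell$ in $\xi\star\eta$ is
\begin{equation}
\pi_*p^*\bigl(\phi(\xi)\phi(\eta)-\phi(\xi\eta)\bigr).\label{lines}
\end{equation}

\begin{prop}\label{surface}
A smooth cubic surface has primitive nef classes $\la_1,\ldots,\la_4$ such that
$$\la_1+\la_2=\la_3+\la_4\quad\text{and}\quad\cO_X(-\la_1)\star\cO_X(-\la_2)\neq\cO_X(-\la_3)\star\cO_X(-\la_4).$$
In particular, Theorem \ref{fD} holds.
\end{prop}

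\begin{proof}
Present $X$ as a blow-up of $\P^2$, with hyperplane class $h$ and exceptional curves $\ell_1,\ldots,\ell_6$. Set
\begin{align*}
\la_1&:=h,&\la_2&:=5h-2(\ell_1+\cdots+\ell_6),\\
\la_3&:=2h-\ell_1-\ell_2-\ell_3,&\la_4&:=4h-\ell_1-\ell_2-\ell_3-2(\ell_4+\ell_5+\ell_6).
\end{align*}
Each of these is the pullback of $\cO(1)$ under a birational morphism $X\to\P^2$. Thus it is the minimal generator of an extremal ray of the nef cone, and it is primitive. Both sums equal $-2K_X$.

For $\ell=\ell_1$, the scheme $\Sigma$ is a point and $\phi(\cO_X(-\la))=1-\langle\ell,\la\rangle$. By (\ref{lines}), the coefficient of $Q^\ell$ in $\cO_X(-\la)\star\cO_X(-\la')$ is $\langle\ell,\la\rangle\langle\ell,\la'\rangle[\cO_\ell]$. This is zero for $(\la_1,\la_2)$, and it is $[\cO_\ell]\neq0$ for $(\la_3,\la_4)$. A map as in Theorem \ref{fD} would send the two products to the same element.
\end{proof}

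Now let $X\subset\P^4$ be a cubic threefold. We check its failure directly, which also tests Proposition \ref{obstruction}. Modulo $x_{1,0},\ldots,x_{5,0}$, the first three coefficients of $f$ vanish. Hence the Koszul complex of these five variables gives
$$(1-\Xi(-1))^5[\cO]=(1-\Xi(-3))^3\,t_1[\cO]\qquad\text{at }q=1.$$
This relation holds in any version of $K(\cL X)$ in which this complex has the same class as the alternating sum of its cohomology sheaves.

Suppose that a loop embedding into such a group sends $1$ to $[\cO]$. Then the quantum product $x$ by $h:=1-\cO_X(-1)$ satisfies
$$x^3\bigl(x^2-Q(3-3x+x^2)^3\bigr)=0.$$
In $\C[\![Q,x]\!]$, the second factor is a unit times an Eisenstein polynomial $w(x)\equiv x^2+81Qx-27Q\pmod{Q^2}$. The algebra $K(X)[\![Q]\!]$ has rank four and is generated by $h$. So the characteristic polynomial of $x$ divides $x^3w(x)$, and it must be $x^2w(x)$. We would therefore have $\tr x=-81Q+O(Q^2)$.

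The actual trace is different. On the Fano surface $\Sigma$, the canonical class is the Pl\"ucker class and $K_\Sigma^2=45$. Six lines pass through a general point of $X$ (see \cite{CG72}). Put $s:=1-\cO(-K_\Sigma)$, so that $\chi(s)=-45$ and $\chi(s^2)=45$. We have
$$\phi(1)=\phi(h)=1,\qquad\phi(h^2)=s,\qquad\phi(h^3)=18[\mathrm{pt}],\qquad\phi(h^4)=0.$$
The Euler characteristics of $1,h,h^2,h^3$ are $1,1,0,3$. Hence the basis dual to $\{h^i\}$ consists of $h^\vee_i=h^{3-i}(3-h^2-h^3)/9$. By (\ref{lines}), the coefficient of $Q$ in $\tr x$ is
$$\sum_{i=0}^3\chi\bigl(\Sigma,(\phi(h^i)-\phi(h^{i+1}))\,\phi(h^\vee_i)\bigr)=0-30-21+6=-45.$$
Thus no such embedding exists. The discrepancy $81-45=4\cdot9$ agrees with Proposition \ref{obstruction}, since the rank of $I_1$ is $(q)_3/(q)_1^5=q+4+9q^{-1}+\cdots$ at $q=\infty$.

\section{The exact range and consequences}

We now decide when the residues in Proposition \ref{obstruction} vanish. For $\beta\in\Lambda_+$, we set
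$$\nu(\beta):=\sum_j\binom{e_j+1}2-\sum_i\binom{b_i+1}2.$$
By (\ref{Iformula}), $I_\beta$ is regular at $q=0$, and its expansion at $q=\infty$ starts with a unit times $q^{\nu(\beta)}$. Its non-equivariant rank is
$$r_\beta(q):=\frac{\prod_j(q)_{e_j}}{\prod_i(q)_{b_i}}=\pm q^{\nu(\beta)}r_\beta(q^{-1}).$$

\subsection{Based quasi-maps at a very general point}

\begin{prop}\label{zastava}
Assume that $X$ is Fano, and let $0\neq\beta\in\Lambda_+$. Then every coefficient of the power series $r_\beta(q)$ is positive. Consequently, in the expansion of $r_\beta$ at $q=\infty$, the coefficients of $q^m$ with $m\le\nu(\beta)$ are non-zero and have the same sign.
\end{prop}

\begin{proof}
Let $v\in Y^\circ$ be a very general point, with image $\bar v\in X$. Then all coordinates of $v$ are non-zero, and every morphism $u:\P^1\to X$ with $u(\infty)=\bar v$ is free \cite[II.3.11]{Kol96}. Hence the space of such morphisms of class $\beta'$ is empty or smooth of dimension $\langle\beta',-K_X\rangle$.

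Let $Z$ be the classical fiber of $\ev:\oQ(\beta)\to X$ over $\bar v$. It lies in an affine space that has coordinates of weights $1,\ldots,b_i$ for each $i$. It is defined there by equations of weights $1,\ldots,e_j$ for each $j$. By adjunction, its expected dimension is
$$\sum_ib_i-\sum_je_j=\langle\beta,-K_X\rangle.$$

As in the proof of Lemma \ref{devissage}, a point of $Z$ can be written as
$$y=(z-z_1)^{\gamma_1}\cdots(z-z_n)^{\gamma_n}\,y'.$$
Here $z_1,\ldots,z_n\in\A^1$ are its base points, each $\gamma_s$ lies in $\Lambda_e\setminus\{0\}$, and $y'$ is determined by a morphism $u$ as above of class $\beta-\sum_s\gamma_s$. There are finitely many possibilities for $(\gamma_s)$. The corresponding locus has dimension at most
$$n+\Bigl\langle\beta-\sum_s\gamma_s,-K_X\Bigr\rangle\le\langle\beta,-K_X\rangle,$$
because $\langle\gamma_s,-K_X\rangle\ge1$. Therefore $Z$ is a complete intersection, and $r_\beta$ is the Hilbert series of $\C[Z]$.

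Choose $i$ with $b_i>0$. The coefficient of $z^{b_i-1}$ in $y_i$ is a function of weight one. It is non-zero at the point $(z-1)^\beta v\in Z$. Its powers show that every graded piece of $\C[Z]$ is non-zero. The last assertion follows from the symmetry of $r_\beta$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{main}
Let $X$ be a Fano manifold as in \S\ref{subsec:cox} on which every effective divisor is nef. The following conditions are equivalent:
\begin{enumerate}
\item a loop embedding exists;
\item $\nu(\beta)+\langle\beta,\la\rangle<0$ for every $\beta\in\Lambda_e\setminus\{0\}$ and every primitive nef $\la$;
\item an isomorphism $\Psi_q$ as in Theorem \ref{qiso} exists, and $\Psi_q|_{q=1}$ is a loop embedding.
\end{enumerate}
A shift embedding exists if and only if $\nu(\beta)\le-2$ for every $\beta\in\Lambda_e\setminus\{0\}$.
\end{thm}

\begin{proof}
The hypothesis means that $\Lambda_e=\Lambda_+$. Thus condition 2) says exactly that every $\beta\neq0$ is good. By Theorem \ref{qiso}, 2) implies 3). Clearly 3) implies 1).

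Suppose that 2) fails. Choose a class $\beta\neq0$ of minimal degree $k$ that is not good. Choose a primitive nef $\la$ that maximizes $l:=\langle\beta,\la\rangle$. Then $l\ge1$ and $\nu(\beta)\ge-l$. By Proposition \ref{obstruction} 2), the coefficient of $Q^\beta$ in $\tr a'_\la-\tr(\cO_X(-\la)\star)$ is the trace of the classical multiplication by
$$o:=-\res([l]\,I_\beta)\,\cO_X(-\la).$$
By (\ref{res}), the rank of $o$ is the sum of the coefficients of $q^{-1},\ldots,q^{-l}$ in the expansion of $r_\beta$ at infinity. Since $-l\le\nu(\beta)$, this sum is non-zero by Proposition \ref{zastava}.

By (\ref{Iformula}), $o$ is a linear combination of equivariant line bundles. The eigenvalues of a line bundle on $\F\otimes_{R(H)}K_H(X)$ are characters of $H$, by the localization theorem. Hence the trace of $o$ lies in $R(H)$, and its value at $1\in H$ is
$$\mathrm{rank}(o)\cdot\dim_\F\bigl(\F\otimes_{R(H)}K_H(X)\bigr)\neq0.$$
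By Lemma \ref{trace}, there is no loop embedding. Thus 1) implies 2).

For the last assertion, note that $\mu_\beta=0$ if and only if $\nu(\beta)\le-2$. If this holds for all $\beta$, then Theorem \ref{qiso} provides a shift embedding. Otherwise, take $\beta$ of minimal degree with $\nu(\beta)\ge-1$, and a primitive nef $\la$ with $\langle\beta,\la\rangle\ge1$. By Proposition \ref{zastava}, $\res I_\beta$ has non-zero rank. We conclude as above, using Proposition \ref{obstruction} 1).
\end{proof}

\begin{rem}
For $X=G/B$, the analogue of the scheme $Z$ in Proposition \ref{zastava} is the zastava space. Bounds on the degree of its Hilbert series come from \cite{BF14}. They are used in \cite{ACT22} to identify $a_\la$ with the quantum product by $\cO_X(-\la)$. Theorem \ref{main} shows that, for our varieties, a bound of this kind is also necessary.
\end{rem}

\subsection{Consequences}

\begin{cor}\label{rank1}
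Let $X$ be a Fano manifold of Picard rank one whose Cox ring is a complete intersection, with generators of degrees $w_i$ and relations of degrees $d_j$. If $\sum_jd_j^2\le\sum_iw_i^2$, then the conditions of Theorem \ref{main} hold. Otherwise there is neither a loop embedding nor a shift embedding.
\end{cor}

\begin{proof}
Set $\iota:=\sum_iw_i-\sum_jd_j\ge1$ and $\delta:=\sum_iw_i^2-\sum_jd_j^2$. We have
$$\mathrm{ch}_2(T_X)=\tfrac{\delta}2\,c_1(\cO_X(1))^2,\qquad\nu(k)=-\tfrac12(\delta k^2+\iota k).$$
If $\delta<0$, then $\nu(k)\ge0$ for large $k$, and Theorem \ref{main} excludes both kinds of embedding.

Let $\delta\ge0$. We need $\nu(k)+k<0$ for all $k\ge1$, so it suffices to prove $\delta+\iota>2$. For $m\ge2$, set
$$n_m:=\#\{j\mid m\text{ divides }d_j\}-\#\{i\mid m\text{ divides }w_i\}.$$
The subspace of $\A^N$ fixed by the $m$-th roots of unity meets $Y$ only at the origin, because $\bS$ acts freely on $Y\setminus\{0\}$. Each $f_j$ with $m\nmid d_j$ vanishes identically on this subspace. Hence $n_m\ge0$.

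Let $J_1$ and $J_2$ be the totient functions defined by $n^s=\sum_{m\mid n}J_s(m)$. Since $N-c=\dim X+1$, we have
$$\iota=\dim X+1-\sum_{m\ge2}J_1(m)\,n_m,\qquad\delta=\dim X+1-\sum_{m\ge2}J_2(m)\,n_m.$$
For $m\ge2$, we have $J_2(m)/J_1(m)=m\prod_{p\mid m}(1+p^{-1})\ge3$, where $p$ runs over primes. Therefore $3\iota-\delta\ge2(\dim X+1)$. If $\delta+\iota\le2$, this forces $\dim X\le2$. Then $X$ is $\P^1$ or $\P^2$, for which $\delta=\iota\ge2$. This is a contradiction.
\end{proof}

\begin{cor}
Let $r\ge2$, and let $X\subset\prod_{s=1}^r\P^{N_s-1}$ be a smooth hypersurface of multidegree $(d_1,\ldots,d_r)$, where $1\le d_s\le N_s-3$. A loop embedding exists if and only if $\sum_sd_s^2/N_s\le1$.
\end{cor}

\begin{proof}
By the Lefschetz theorem and the vanishing of $H^1$ for line bundles on the ambient space, the Cox ring of $X$ is its multihomogeneous coordinate ring. Thus Theorem \ref{main} applies, and the primitive nef classes are the $r$ hyperplane classes. We have
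$$2\nu(\beta)=\Bigl(\sum_sd_s\beta_s\Bigr)^2-\sum_sN_s\beta_s^2-\sum_s(N_s-d_s)\beta_s.$$
If $\sum_sd_s^2/N_s\le1$, then the Cauchy-Schwarz inequality gives $2\nu(\beta)\le-3\sum_s\beta_s$. This implies condition 2) of Theorem \ref{main}. Otherwise $\nu$ is positive on large integral multiples of $(d_s/N_s)_s$.
\end{proof}

For toric varieties, the obstruction can also come from a pole at $q=0$. It then has rank zero, and we detect it at the fixed points of the torus.

\begin{thm}\label{toric}
Let $X$ be a smooth projective toric variety with dense torus $H$. If $X$ is a product of projective spaces, then the conditions of Theorem \ref{main} hold. Otherwise there is neither a loop embedding nor a shift embedding.
\end{thm}

\begin{proof}
For $\prod_s\P^{N_s-1}$, we have $\nu(\beta)\le-2\sum_s\beta_s$, and Theorem \ref{main} applies.

For a general toric $X$, the restriction of $K_H(X)$ to the fixed points is injective. Let $p$ be a fixed point, and set $u_i:=U_i|_p$. We have $u_i=1$ if $p\notin\{x_i=0\}$, and the remaining $u_i$ form a basis of the character lattice of $H$. Let $\beta\in\Lambda_e\setminus\{0\}$. By (\ref{Iformula}), we have
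$$I_\beta|_p=g_-(q)\,g_+(q)\prod_{b_i<0}(1-u_i),$$
where
$$g_-:=\prod_{b_i<0}\prod_{m=1}^{-b_i-1}(1-q^{-m}u_i),\qquad g_+:=\prod_{b_i>0}\prod_{m=1}^{b_i}(1-q^mu_i)^{-1}.$$
We claim that, for $l\ge1$,
\begin{equation}
\res([l]\,I_\beta|_p)=0\quad\Longrightarrow\quad I_\beta|_p\text{ and }q^lI_\beta|_p\text{ are small}.\label{claim}
\end{equation}

We may assume that $I_\beta|_p\neq0$. Then the $u_i$ with $b_i<0$ are independent variables that do not occur in $g_+$. We regard $\res([l]g_-g_+)$ as a polynomial in them. Its constant term is $-c_\infty([l]g_+)$. The expansion of $g_+$ at infinity starts with a multiple of $q^{-n}$ for some $n\ge1$, and all its monomials have the same sign. Hence the constant term vanishes only if $n>l$. In this case $c_\infty([l]g_-g_+)=0$. The coefficient of the linear monomial $u_i$ in $c_0([l]g_-g_+)$ is minus the sum of the coefficients of $q^0,\ldots,q^{-b_i-2}$ in $[l]g_+$. This is non-zero if $b_i\le-2$, since $[l]g_+$ has non-negative coefficients and constant term one. Thus the vanishing of the residue forces $n>l$ and $g_-=1$. This proves (\ref{claim}).

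Suppose that $X$ is not a product of projective spaces. By \cite{FS09}, some $D_i$ is not nef, so it is negative on an invariant curve $C$. Every toric divisor that is negative on $C$ contains $C$. Hence $I_{2[C]}|_p$ has a pole at $q=0$ for a fixed point $p\in C$. In particular, $\mu_{2[C]}\neq0$ and $2[C]$ is not good.

Let $\beta$ be a class of minimal degree that is not good, and suppose that a loop embedding exists. Let $\mathbf n=(n_\la)$ be a tuple of non-negative integers indexed by the primitive nef classes. We apply Lemma \ref{trace} to the monomial with exponents $\mathbf n$ and take the coefficient of $Q^\beta$. By Proposition \ref{obstruction} 2), we get
$$\sum_p\chi_p(\mathbf n)\sum_\la n_\la\res\bigl([\langle\beta,\la\rangle]\,I_\beta|_p\bigr)=0,\qquad\chi_p(\mathbf n):=\prod_\la\bigl(\cO_X(-\la)|_p\bigr)^{n_\la}.$$
The multiplicative functions $\chi_p$ are pairwise distinct, because an ample line bundle has distinct weights at the fixed points. Hence the functions $\mathbf n\mapsto n_\la\chi_p(\mathbf n)$ are linearly independent over $\F$. So all the residues vanish. By (\ref{claim}), $\beta$ is good, which is a contradiction.

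For a shift embedding, take $\beta$ of minimal degree with $\mu_\beta\neq0$. The same argument, with Proposition \ref{obstruction} 1), gives $\res(I_\beta|_p)=0$ for all $p$. By (\ref{claim}) with $l=1$, we get $\mu_\beta=0$. This is again a contradiction.
\end{proof}

\end{document}
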